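# Neutrino masses bound like-sign scalar pair production from below in TeV-scale radiative seesaw models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Majorana nature of radiative seesaw models can be probed by producing two like-sign charged scalars in lepton collisions. The rate has so far been evaluated for chosen couplings. We derive lower bounds on it from the neutrino mass matrix. In the Zee–Babu model with normal hierarchy and perturbative couplings, $\sigma(\mu^+\mu^+\to\omega^+\omega^+)$ at $\sqrt s=2$ TeV exceeds 44 (13) fb for $m_\omega=400$ (600) GeV. This holds throughout the $3\sigma$ oscillation ranges, for all CP phases and any mass of the doubly charged scalar. For models with $Z_2$-odd right-handed neutrinos, we obtain a sum rule that expresses the neutrino mass matrix through the on-shell production amplitude. It bounds the energy-integrated rate for any number, masses and phases of the right-handed neutrinos, with an optimal constant in the Ma model. We also obtain finite-energy bounds for the Ma and Aoki–Kanemura–Seto models.

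## I. Introduction

Oscillation experiments require neutrino masses far below the electroweak scale. If these masses are of the Majorana type and arise from loops, the responsible particles can have TeV-scale masses. Examples are the one-loop model of Ma [2], the two-loop Zee–Babu model [3] and the three-loop model of Aoki, Kanemura and Seto (AKS) [4]. Each contains a charged scalar $\phi^\pm$, but finding it would not identify the origin of the Majorana masses.

Aoki and Kanemura [1] pointed out that $e^-e^-\to\phi^-\phi^-$ probes a subdiagram of the neutrino mass loop. At their benchmark points the rate is large in the Zee–Babu and AKS models and negligible in the Ma model. A benchmark does not tell us whether a signal must occur. Indeed, Schmidt, Schwetz and Zhang [5] noted that no $e^-e^-$ signal can be predicted in the Zee–Babu model, because the relevant coupling may vanish.

Like-sign scalar pairs from heavy neutrino exchange have also been studied in Refs. [6, 7]. For the proposed $\mu^+\mu^+$ collider $\mu$TRISTAN [8], Dev, Heeck and Thapa [9] examined lepton-number-conserving signals of the Zee–Babu model, with the singly charged scalar decoupled. These works give rates or sensitivities as functions of free couplings. To our knowledge, no lower bound on $\ell\ell\to\phi\phi$ has been derived from the neutrino masses.

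In this Letter we derive such bounds. The main results are Eq. (15) for the Zee–Babu model, and Eqs. (16), (19) and (21) for models with right-handed neutrinos. We work at the leading order for each observable and neglect charged lepton masses in propagators. All numbers are evaluations of the closed formulas below.

## II. Radiative seesaw models

### A. The Zee–Babu model

Two singlet scalars $\omega^\pm$ and $k^{\pm\pm}$ interact through

$$
\mathcal L=f_{ab}\,\overline{L^c_a}\,\epsilon L_b\,\omega^+ +g_{ab}\,\overline{\ell^c_{aR}}\,\ell_{bR}\,k^{++}-\mu\,k^{++}\omega^-\omega^-+{\rm H.c.},
$$

where $f$ is antisymmetric and $g$ is symmetric. We use two results of Nebot et al. [10], their Eqs. (9) and (25). Up to an overall sign,

$$
M^\nu_{ij}=\frac{16\,\mu\,J(r)}{(16\pi^2)^2m_\omega^2}\sum_{a,b}f_{ia}m_a\,g^*_{ab}\,m_bf_{jb},\qquad r=\frac{m_k^2}{m_\omega^2},\tag{1}
$$

$$
{\rm B}(\mu\to e\gamma)=\frac{\alpha}{48\pi G_F^2}\left[\frac{|f_{\tau e}f_{\tau\mu}|^2}{m_\omega^4}+\frac{16\,|(g^\dagger g)_{e\mu}|^2}{m_k^4}\right].\tag{2}
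$$

We need upper bounds on the two-loop function $J$. Fix the squared Euclidean momentum of $k^{\pm\pm}$ at $Qm_\omega^2$ and split each lepton–$\omega$ line into partial fractions. This gives

$$
J(r)=\int_0^\infty\frac{Q\,dQ}{Q+r}\int_0^1d\lambda\,\ln\left[1+\frac{1}{Q\,[1+\lambda(1-\lambda)Q]}\right].
$$

Hence $J$ decreases with $r$, and

$$
J(r)\le J(0)=\int_0^1d\lambda\,\frac{-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)}{\lambda(1-\lambda)}=\frac{\pi^2}{3}.\tag{3}
$$

For $r>2$, use $\ln(1+y)\le y$ and set $Q=4\sinh^2(\vartheta/2)$. Then

$$
J(r)\le\int_0^\infty\frac{2\vartheta\,d\vartheta}{e^\vartheta+r-2}\le j(r-2),\qquad j(R)\equiv\frac{\ln^2R+\pi^2/3}{R}.\tag{4}
$$

The last step follows because the integral is $-2\,{\rm Li}_2(-R)/R=j(R)+2\,{\rm Li}_2(-1/R)/R$, with $R=r-2$. The function $j$ is decreasing.

The matrix $f_{ab}\propto\epsilon_{abc}n_c$ has the null vector $n$, which $M^\nu$ shares. One neutrino is therefore massless, and the mixing matrix $U$ fixes the ratio [10, 11]

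$$
\chi\equiv\left|\frac{f_{\tau e}}{f_{\tau\mu}}\right|=
\begin{cases}|U_{\mu1}/U_{e1}|&\text{normal hierarchy (NH)},\\ |U_{\mu3}/U_{e3}|&\text{inverted hierarchy (IH)}.\end{cases}\tag{5}
$$

### B. Models with $Z_2$-odd right-handed neutrinos

Consider any finite number of right-handed neutrinos, with masses $M_\alpha>0$ and complex couplings $h_i^\alpha$ to $\ell_i$ and $\phi^\pm$. For fixed flavors $i,j$, define

$$
G(x)=\sum_\alpha\frac{c_\alpha M_\alpha}{x+M_\alpha^2},\qquad c_\alpha=h_i^\alpha h_j^\alpha .
$$

The neutrino mass diagram contains one right-handed neutrino line. If we integrate over its squared Euclidean momentum $x$ last, we obtain

$$
M^\nu_{ij}=C_{ij}\int_0^\infty dx\,\rho(x)\,G(x).\tag{6}
$$

Neither $C_{ij}$ nor the real kernel $\rho$ depends on $h_i^\alpha$ or $M_\alpha$. In both models below,

$$
|\rho(x)|\le\frac{\rho_0\,x}{(x+m_0^2)^2},\qquad |\rho'(x)|\le\frac{\rm const}{(x+m_0^2)^2}.\tag{7}
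$$

#### 1. The Ma model

Here $\phi^\pm=\xi^\pm$ belongs to the inert doublet. The two real neutral components contribute to the loop with opposite signs, so that

$$
C_{ij}=\frac{\Delta}{32\pi^2},\qquad \rho(x)=\frac{x}{(x+m_{\xi_r}^2)(x+m_{\xi_i}^2)},\qquad \Delta=m_{\xi_i}^2-m_{\xi_r}^2 .\tag{8}
$$

Equation (7) holds with $\rho_0=1$ and $m_0=\min(m_{\xi_r},m_{\xi_i})$.

#### 2. The AKS model

Here $\phi^\pm=S^\pm$. In the normalization of Ref. [12], the $H^+S^-\eta$ coupling is $\sqrt2\kappa v$. The $H^+\bar\nu_i\ell_i$ coupling is $\sqrt2m_i\tan\beta/v$. The two ways of joining the scalar lines give a planar and a crossed diagram:

$$
C_{ij}=\frac{4(\kappa\tan\beta)^2m_im_j}{(16\pi^2)^3},\qquad \rho(x)=\frac{x^2\,b(x)^2}{x+m_\eta^2}+x\,X(x).\tag{9}
$$

The loop integrals $b$ and $X$ are given in the Appendix. The formula used in Ref. [1] treats the two diagrams as equal, which was corrected in Ref. [12]. We show in the Appendix that both versions satisfy Eq. (7), for all scalar masses, with

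$$
\rho_0=\tfrac43+2\zeta(3)<3.74,\qquad m_0=\min(m_S,m_\eta).\tag{10}
$$

## III. Phenomenology in radiative seesaw models at like-sign colliders

Let $m$ be the mass of $\phi^\pm$, and let $\beta_s=\sqrt{1-4m^2/s}$. One helicity combination contributes to $\ell_i\ell_j\to\phi\phi$, with amplitude $\sqrt s\,A$. For unpolarized beams of either charge,

$$
\sigma_{ij}=\frac{\beta_s}{128\pi}\langle|A|^2\rangle,\qquad
A=\begin{cases}\dfrac{4\mu g_{ij}}{m_k^2-s-im_k\Gamma_k}&\text{(Zee–Babu)},\\[2mm] G(-t)+G(-u)&\text{(Ma, AKS)},\end{cases}\tag{11}
$$

where $\langle\cdots\rangle$ is the average over $\cos\theta$. For $i=j=e$ and real couplings these are the cross sections of Ref. [1]. For complex couplings, $G$ contains $(h_e^\alpha)^2$ rather than $|h_e^\alpha|^2$, so different right-handed neutrinos can interfere destructively.

The variables $x=-t$ and $y=-u$ satisfy $x+y=s-2m^2$. Each is uniformly distributed between

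$$
x_\pm=\tfrac14s(1\pm\beta_s)^2,\qquad x_+x_-=m^4 .
$$

The physical region is therefore $x,y>0$ with $xy\ge m^4$.

### A. Collisions at a fixed energy

*The Zee–Babu model*

Combining the neutrino masses with $\mu\to e\gamma$ to bound couplings from below goes back to Refs. [10, 11]. We apply this idea to $M^\nu_{\tau\tau}$. Since $f_{\tau\tau}=0$, this element contains only $g_{\mu\mu}$, $g_{e\mu}$ and $g_{ee}$.

Suppose that ${\rm B}(\mu\to e\gamma)\le B$. Equations (2) and (5) give

$$
\frac{|f_{\tau\mu}|^2}{m_\omega^2}\le\frac{G_F}{\chi}\sqrt{\frac{48\pi B}{\alpha}} .
$$

Insert this in Eq. (1), and write $z=\chi m_e/m_\mu$. We obtain

$$
|\mu|\left(|g_{\mu\mu}|+2z|g_{e\mu}|+z^2|g_{ee}|\right)J(r)\ \ge\ \Lambda\equiv\frac{16\pi^4\chi\,|M^\nu_{\tau\tau}|}{m_\mu^2G_F}\sqrt{\frac{\alpha}{48\pi B}} .\tag{12}
$$

The same products $\mu g_{ij}$ determine the production rates. Thus, for all $s>4m_\omega^2$,

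$$
\sqrt{\sigma_{\mu\mu}}+2z\sqrt{\sigma_{e\mu}}+z^2\sqrt{\sigma_{ee}}\ \ge\ \sqrt{\frac{\beta_s}{8\pi}}\;\frac{\Lambda}{J(r)\,|m_k^2-s-im_k\Gamma_k|}.\tag{13}
$$

This inequality is sharp. Take $g_{ea}=0$ for all $a$, as in Ref. [9]. Because $n_e\ne0$, the $\mu$ and $\tau$ columns of $f$ span the plane $\{w:n^Tw=0\}$. The three remaining $g_{ab}$ can then reproduce any symmetric $M^\nu$ with $M^\nu n=0$. The second term of Eq. (2) vanishes, and normalizing $f$ to saturate $B$ gives equality in Eq. (13). In this family $\sigma_{ee}=0$, so a guaranteed signal must be sought in the muon channel.

We now eliminate $m_k$ and the electron couplings. We assume

$$
|\mu g_{ab}|\le P\,m_\omega,\qquad \Gamma_k\le m_k/2 .\tag{14}
$$

The conservative perturbativity conditions of Ref. [10], $|g_{ab}|<5$ and $|\mu|<5\min(m_\omega,m_k)$, imply the first inequality with $P=25$. Define

$$
\Lambda'=\Lambda-\frac{\pi^2}{3}(2z+z^2)P\,m_\omega .
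$$

For $\Lambda'>0$, let $R_*$ solve $j(R_*)=\Lambda'/(Pm_\omega)$. Then, for every $m_k$,

$$
\boxed{\ \sigma(\mu^+\mu^+\to\omega^+\omega^+)\ge\frac{\beta_s\,\Lambda'^2}{8\pi D^2},\qquad
D=\max\left\{\frac{\pi^2s}{3},\ \frac{\sqrt5}{2}\,m_\omega^2\left(\ln^2R_*+\frac{\pi^2}{3}\right)\right\}.\ }\tag{15}
$$

For $m_k^2\le s$, only the first entry of $D$ is needed.

To prove this, note that Eqs. (3), (12) and (14) give $|\mu g_{\mu\mu}|J\ge\Lambda'$. It remains to show that $J\,|m_k^2-s-im_k\Gamma_k|\le D$.

If $m_k^2\le s$, then $(s-m_k^2)^2+m_k^4/4\le s^2$, and Eq. (3) gives the first entry.

If $m_k^2>s$, then $r>4$, and

$$
|m_k^2-s-im_k\Gamma_k|^2\le m_\omega^4\left[(r-4)^2+\tfrac14r^2\right]\le\tfrac54m_\omega^4(r-2)^2 .
$$

Moreover, $\Lambda'\le Pm_\omega J\le Pm_\omega\,j(r-2)$, so $2<r-2\le R_*$. Equation (4) now gives the second entry, which completes the proof.

We evaluate Eq. (15) with $P=25$ and the MEG II limit $B=1.5\times10^{-13}$ [13]. For $\chi\le6$, which covers all cases below,

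$$
\Lambda'\ge\chi\left(214.9\ {\rm GeV}\times\frac{|M^\nu_{\tau\tau}|}{\rm meV}-0.81\,m_\omega\right).
$$

The bound increases with $\Lambda'$, so lower limits on $\chi$ and $|M^\nu_{\tau\tau}|$ suffice. In the standard parametrization, and for all Dirac and Majorana phases, NH gives

$$
\chi\ge\frac{s_{12}c_{23}-c_{12}s_{23}s_{13}}{c_{12}c_{13}},\qquad
|M^\nu_{\tau\tau}|\ge m_3c_{23}^2c_{13}^2-m_2(c_{12}s_{23}+s_{12}c_{23}s_{13})^2 .
$$

For IH, $\chi=s_{23}c_{13}/s_{13}$ and

$$
|M^\nu_{\tau\tau}|\ge m_1\left[\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)-\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\right].
$$

We use two sets of inputs.

- The *full ranges* contain the $3\sigma$ NH ranges of Ref. [14]. They are $s_{12}^2\in[0.275,0.345]$, $s_{23}^2\in[0.43,0.60]$, $s_{13}^2\in[0.020,0.024]$, $\Delta m_{21}^2\in[6.9,8.1]\times10^{-5}\,{\rm eV}^2$ and $\Delta m_{31}^2\in[2.40,2.61]\times10^{-3}\,{\rm eV}^2$. We bound each factor separately.
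- The *central values* are $s_{12}^2=0.308$, $s_{13}^2=0.022$ and $s_{23}^2=0.47$ (NH) or $0.55$ (IH). We take $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and a largest splitting of $2.51\times10^{-3}\,{\rm eV}^2$.

**Table I.** Lower bounds on $\sigma(\mu^+\mu^+\to\omega^+\omega^+)$ at $\sqrt s=2$ TeV, rounded down and valid for all CP phases. Each triple refers to $m_\omega=400$, $600$, $800$ GeV.

| Input | $\chi\ge$ | $\lvert M^\nu_{\tau\tau}\rvert/{\rm meV}\ge$ | $R_*\le$ | Any $m_k$ (fb) | $m_k\le\sqrt s$ (fb) |
|---|---|---|---|---|---|
| NH, full ranges | 0.269 | 14.3 | 600, 1150, 1850 | 44, 13, 2.1 | 44, 34, 22 |
| NH, central | 0.388 | 22.5 | 170, 330, 530 | 250, 150, 26 | 250, 200, 140 |
| IH, central | 4.94 | 3.48 | 130, 490, 2700 | 350, 73, 1.0 | 350, 110, 13 |

At the $12\ {\rm fb}^{-1}$ per year quoted for $\mu$TRISTAN [9], the first row gives more than 500 (150) pairs per year for $m_\omega=400$ (600) GeV. The final state is a like-sign dilepton with missing energy.

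Imposing further constraints can only raise these minima. A limit $B=6\times10^{-14}$, the MEG II goal, would raise every entry by a factor of at least 2.5.

For IH the result does not extend to all allowed angles. With small $\theta_{23}$, large $\theta_{12}$ and a Dirac phase near $\pi$, $M^\nu_{\tau\tau}$ can be tuned to zero, and the bound is then lost.

*The Ma and AKS models*

Define $\mathcal R=|M^\nu_{ij}|/(\rho_0|C_{ij}|)$, and choose any reference mass $M_0>m_0$. For any number of right-handed neutrinos and arbitrary phases,

$$
\boxed{\ \sigma_{ij}(s)\ge\frac{\beta_s}{32\pi}\left[\frac{\max(\mathcal R-\delta,\,0)}{L}\right]^2,\ }\tag{16}
$$

where

$$
L=\frac{M_0^2+s/2-m^2}{M_0^2-m_0^2}\ln\frac{M_0^2}{m_0^2},
$$

$$
\delta=\sum_\alpha\frac{|c_\alpha|}{M_\alpha}\left[\left|\ln\frac{M_\alpha^2}{M_0^2}\right|+x_+\left|\frac1{M_\alpha^2}-\frac1{M_0^2}\right|\ln\left(1+\frac{x_+}{m_0^2}\right)\right].
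$$

For degenerate masses, as in the benchmarks of Ref. [1], the choice $M_0=M_\alpha$ gives $\delta=0$. The bound is then independent of the Yukawa couplings $h_i^\alpha$.

To prove Eq. (16), let $I=\int dx\,\rho G$ and $\Phi=\int dx\,\rho/(x+M_0^2)$. For any $x'\in[x_-,x_+]$,

$$
\frac{I}{x'+M_0^2}-\Phi\,G(x')=\sum_\alpha\frac{c_\alpha M_\alpha(M_\alpha^2-M_0^2)}{(x'+M_\alpha^2)(x'+M_0^2)}\int_0^\infty\frac{dx\,\rho(x)\,(x-x')}{(x+M_\alpha^2)(x+M_0^2)} .\tag{17}
$$

Use $|x-x'|\le x+x_+\Theta(x_+-x)$ and $|\rho|\le\rho_0/(x+m_0^2)$. The two terms of the first inequality produce the two terms of $\delta$. The right side of Eq. (17) is therefore at most $\rho_0\delta/(x'+M_0^2)$ in modulus.

Now average over $x'$. We have $\langle G\rangle=\langle A\rangle/2$. Convexity and Eq. (7) give, respectively,

$$
\left\langle\frac1{x'+M_0^2}\right\rangle\ge\frac1{M_0^2+s/2-m^2},\qquad
|\Phi|\le\rho_0\,\frac{\ln(M_0^2/m_0^2)}{M_0^2-m_0^2}.
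$$

Hence $\mathcal R-\delta\le L|\langle A\rangle|/2$. Equation (16) follows from Eq. (11) and $\langle|A|^2\rangle\ge|\langle A\rangle|^2$.

The AKS model of Ref. [1] has two right-handed neutrinos, so one light neutrino is massless. Over the full NH ranges,

$$
|M^\nu_{ee}|\ge m_2s_{12}^2c_{13}^2-m_3s_{13}^2\ge1.0\ {\rm meV},
$$

and IH gives a larger value. Take the masses of Ref. [1], namely $m_S=400$ GeV, $m_\eta=50$ GeV and $M_0=3$ TeV, with $\sqrt s=1$ TeV. Then $L<8.51$. For $|\kappa\tan\beta|\le30$ we have $\mathcal R\ge1.12\times10^{-3}\,{\rm GeV}^{-1}$.

If the two right-handed neutrinos are degenerate at $M_0$, it follows for all phases that

$$
\sigma(e^-e^-\to S^-S^-)\ge40\ {\rm fb}\times\left|\frac{30}{\kappa\tan\beta}\right|^4\left|\frac{M^\nu_{ee}}{1\ {\rm meV}}\right|^2 .\tag{18}
$$

If instead their masses lie within 5% of $M_0$ and $\sum_\alpha|h_e^\alpha|^2\le8$, then $\delta\le4.08\times10^{-4}\,{\rm GeV}^{-1}$. In this case $\sigma\ge16$ fb for $|\kappa\tan\beta|\le30$.

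The term $\delta$ cannot be dropped. In the Ma model, take $M_2=2M_1$ and hold $c_1/M_1=-c_2/M_2=a$ fixed as $M_1\to\infty$. Then $A\to0$ at fixed $s$, whereas $I\to-a\ln4$. Widely split masses therefore call for data at more than one energy.

### B. Collisions over a range of energies

The collider probes $G$ at spacelike momenta, which are also the momenta that enter Eq. (6). The neutrino mass matrix can therefore be written in terms of the physical amplitude alone:

$$
\boxed{\ M^\nu_{ij}=\frac{C_{ij}}2\int_{4m^2}^\infty ds\;s\,\beta_s\,\langle W A\rangle .\ }\tag{19}
$$

The weight depends only on the scalar masses:

$$
W=-\frac{d}{ds}\rho(x_-)-\Theta(\beta_s-|\cos\theta|)\,\frac{d}{ds}\left[\rho(s-3m^2)-\rho\!\left(\frac{m^4}{s-3m^2}\right)\right].
$$

To prove this, regard $W$ as a symmetric function of $(x,y)$ on the region $xy\ge m^4$. The step function selects $x,y\ge m^2$. Integrate $W$ over $y$ at fixed $x$, using $dy=ds$.

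- The first term starts at $s=x+m^4/x+2m^2$, where $x_-=\min(x,m^4/x)$. Since $\rho(0)=0$, it gives $\rho(\min(x,m^4/x))$.
- The second term contributes only for $x\ge m^2$. It starts at $s=x+3m^2$ and gives $\rho(x)-\rho(m^4/x)$.

The sum is $\rho(x)$ for every $x>0$. Consequently,

$$
\int dx\,\rho\,G=\iint dx\,dy\,W\,G(x)=\frac12\iint dx\,dy\,W\,[G(x)+G(y)].
$$

These integrals converge absolutely, because $G$ is bounded and $O(1/x)$, while Eq. (7) gives $\int dy\,|W|=O(1/x)$ at large $x$. At fixed $s$ the $x$ interval has length $s\beta_s$, and Eq. (19) follows.

The Cauchy–Schwarz inequality in $\cos\theta$ now gives

$$
|M^\nu_{ij}|\le\sqrt{32\pi}\,|C_{ij}|\int_{4m^2}^\infty ds\,s\sqrt{\beta_s\langle W^2\rangle\,\sigma_{ij}(s)}\,.
$$

No assumption on the number, masses or phases of the right-handed neutrinos is involved. Interference can suppress the rate at a given energy, but it cannot push this integral below the value set by the neutrino mass.

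In the Ma model with a nearly degenerate doublet, $\rho=x/(x+m^2)^2$ to leading order in the mass splittings. Then $\rho(x_-)=1/s$ and $\rho(x)=\rho(m^4/x)$, so $W=1/s^2$. We find

$$
|M^\nu_{ij}|\le\frac{|m_{\xi_i}^2-m_{\xi_r}^2|}{\sqrt{32\pi^3}}\int_{4m^2}^\infty\frac{ds}{s}\sqrt{\beta_s\,\sigma(\ell_i\ell_j\to\xi\xi)} .\tag{20}
$$

The constant is optimal. For one right-handed neutrino with $M\gg m$, we have $A=(2c/M)[1+O(s/M^2)]$ for $s<M^2$, and $\langle|A|^2\rangle=O(|c|^2/s)$ at higher $s$. Both sides of Eq. (20) then equal $|C_{ij}c|\,[\ln(M^2/m^2)+O(1)]/M$, and their ratio tends to one.

The negligible Ma-model rate in Ref. [1] thus relies on the sizable neutral mass splitting chosen there. The minimum integrated rate in Eq. (20) grows without bound as this splitting decreases.

For bounded couplings, a finite energy range suffices. Assume $M_\alpha\ge m$, and let $H=\sum_\alpha|c_\alpha|$. Let $A_*$ be the largest value of $|A|$ at any angle for $s\le s_{\max}$, and put $x_{\max}=s_{\max}/2-m^2$. Then

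$$
\mathcal R\le\frac{A_*}{2}\left[\ln\frac{x_{\max}}{m^2}+3\ln\left(1+\frac{m^2}{m_0^2}\right)\right]+H\left[\frac1{\sqrt{x_{\max}}}+\frac{m}{x_{\max}}\ln\left(1+\frac{m^4}{x_{\max}m_0^2}\right)\right].\tag{21}
$$

To see this, bound $G$ on four intervals, with $x_0=m^4/x_{\max}$.

1. For $m^2\le x\le x_{\max}$, scattering at $90^\circ$ measures $2G(x)$. Hence $|G|\le A_*/2$.
2. For $x_0\le x\le m^2$, the point $(x,x_{\max})$ is physical and has $s\le s_{\max}$. Hence $|G|\le3A_*/2$.
3. For $x<x_0$, the bound $|G'|\le H/m^3$ gives $|G|\le3A_*/2+Hm/x_{\max}$.
4. For $x>x_{\max}$, we have $|G|\le H/(2\sqrt x)$.

Integrating these bounds against $|\rho|\le\rho_0/(x+m_0^2)$ gives Eq. (21).

Since $d\sigma/d\cos\theta=\beta_s|A|^2/256\pi$, Eq. (21) bounds the peak differential cross section from below once $\sqrt{s_{\max}}$ exceeds about $\sqrt2H/\mathcal R$. In the AKS example with $H=8$, this threshold is about 10 TeV. At lower energies one must rely on Eq. (16).

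## IV. Conclusion

We have replaced benchmark estimates of like-sign scalar pair production by lower bounds that follow from the neutrino masses.

In the Zee–Babu model with normal hierarchy and perturbative couplings, a 2 TeV $\mu^+\mu^+$ collider must produce $\omega^+\omega^+$ at least at the rates in Table I, whatever the mass of $k^{\pm\pm}$. In the Ma and AKS models, the neutrino mass matrix is an integral of the production amplitude. This gives a fixed-energy bound when the right-handed neutrinos have similar masses, and a bound on an energy scan for arbitrary splittings.

The results require the charged scalar to be kinematically accessible, and they concern production rates. Backgrounds, detector effects and radiative corrections have not been included.

## Appendix: The AKS kernel

Let $q^2=x$ and $\int_p=\int d^4p/\pi^2$ in Euclidean space. Define

$$
D_1=p^2,\quad D_2=k^2,\quad D_3=(p-q)^2,\quad D_4=(k-q)^2,\quad D_5=(p+k-q)^2 .
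$$

The integrals in Eq. (9) are

$$
q_\mu b=\int_p\frac{p_\mu}{D_1(D_1+m_H^2)(D_3+m_S^2)},
$$

$$
X=\int_p\int_k\frac{p\cdot k}{D_1(D_1+m_H^2)\,D_2(D_2+m_H^2)\,(D_3+m_S^2)(D_4+m_S^2)(D_5+m_\eta^2)},
$$

where $m_H=m_{H^\pm}$.

**The planar diagram.** Feynman parameters give

$$
b=\int_0^1d\lambda\int_0^1dw\left[x+\frac{m_S^2}{1-w}+\frac{\lambda m_H^2}{w}\right]^{-1}\le\frac1{x+m_S^2}.
$$

The planar term thus satisfies Eq. (7) with $\rho_0=1$. It reproduces the function $F_{1\alpha}$ of Ref. [12]. The version used in Ref. [1] is twice this term.

**The crossed diagram.** Write $[D_a(D_a+m_H^2)]^{-1}=\int_0^1d\lambda_a\,(D_a+\lambda_am_H^2)^{-2}$ for $a=1,2$, and introduce Schwinger parameters. Then

$$
X=\int d\lambda_1d\lambda_2\,d^5\alpha\;\frac{\alpha_1\alpha_2}{\mathcal U^2}\left(x\,\bar p\,\bar k-\frac{2\alpha_5}{\mathcal U}\right)e^{-xZ-V},
$$

where

$$
\begin{aligned}
\mathcal U&=(\alpha_1+\alpha_3+\alpha_5)(\alpha_2+\alpha_4+\alpha_5)-\alpha_5^2,\\
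\bar p&=[\alpha_3(\alpha_2+\alpha_4+\alpha_5)+\alpha_2\alpha_5]/\mathcal U,\\
V&=(\alpha_1\lambda_1+\alpha_2\lambda_2)m_H^2+(\alpha_3+\alpha_4)m_S^2+\alpha_5m_\eta^2 .
\end{aligned}
$$

The quantity $\bar k$ follows from $\bar p$ by $1\leftrightarrow2$ and $3\leftrightarrow4$. The quantity $Z$ is the minimum of $\sum_a\alpha_aD_a$ over $p$ and $k$ at $x=1$.

Setting $p=k=0$ shows that $Z\le\alpha_3+\alpha_4+\alpha_5$. Hence $\tilde m^2\equiv V/Z\ge m_0^2$. Integrating over the overall scale of the $\alpha_a$ gives

$$
X=\int d\nu_+\frac{x}{(x+\tilde m^2)^3}-\int d\nu_-\frac{1}{(x+\tilde m^2)^2},
$$

with positive measures $\nu_\pm$. Their total weights $X_\pm$ do not depend on the masses. Equation (7) therefore holds with $\rho_0=1+\max(X_+,X_-)$. It remains to compute $X_\pm$, for which we set $x=1$ and all masses to zero.

**The weight $X_-$.** The Schwinger form identifies it as a six-dimensional integral,

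$$
X_-=2Y,\qquad Y=\int\frac{d^6p\,d^6k}{\pi^6}\,\frac1{D_1^2D_2^2D_3D_4D_5^2}.
$$

We use the Gegenbauer method [15]. For two vectors $u,v$, let $\tau\le1$ be the ratio of their lengths. Then

$$
\frac{|u|^2|v|^2}{|u-v|^4}=\sum_{N\ge2}C^{(2)}_{N-2}\,\tau^N,\qquad
\frac{|u||v|}{|u-v|^2}=\sum_{N\ge2}C^{(2)}_{N-2}\left[\frac{\tau^{N-1}}{N-1}-\frac{\tau^{N+1}}{N+1}\right].
$$

Put $|p|=e^a$ and $|q-k|=e^{a'}$, and expand $D_2^{-2}$, $D_3^{-1}$ and $D_5^{-2}$. The angular averages give $(2/N)^2C^{(2)}_{N-2}(1)=2(N^2-1)/3N$, so

$$
\begin{aligned}
Y&=\sum_{N\ge2}\frac{2(N^2-1)}{3N}\int da\,da'\,e^{-a-N|a-a'|-N|a'|}\left[\frac{e^{-(N-1)|a|}}{N-1}-\frac{e^{-(N+1)|a|}}{N+1}\right]\\
&=\sum_{N\ge2}\left[\frac1{N^3}+\frac4{3N(N^2-1)}+\frac{3N^2+1}{3N(N^2-1)^2}\right]=\zeta(3)-\frac13 .
\end{aligned}
$$

**The weight $X_+$.** The difference $X_+-X_-$ is the massless value $X_0$ of $X$, which is finite. We compute it in $d=4-2\epsilon$ dimensions. Define the one-loop function

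$$
\mathsf G(a,b)=\frac{\Gamma(\frac d2-a)\,\Gamma(\frac d2-b)\,\Gamma(a+b-\frac d2)}{\Gamma(a)\,\Gamma(b)\,\Gamma(d-a-b)},
$$

and set $\mathsf g=\mathsf G(2,1)$ and $\mathsf h=\mathsf G(2,2+\epsilon)$. Let $K$ and $K'$ be the scalar two-loop integrals with powers $(2,2,1,1,1)$ and $(2,1,2,1,1)$ of $D_1,\dots,D_5$.

The identity $2p\cdot k=D_5+1-D_3-D_4$ gives

$$
2X_0=\mathsf g^2+K-2\mathsf g\mathsf h .
$$

The triangle rule of integration by parts [16] gives

$$
(d-5)K=2\mathsf g\,[\mathsf G(3,1)-\mathsf G(3,2+\epsilon)]+\mathsf g\,\mathsf G(2,2)-K',\qquad (d-4)K'=2[\mathsf g\,\mathsf G(2,2)-K].
$$

Using $\mathsf G(2,2)=2(1+\epsilon)\mathsf g$, $\mathsf G(3,1)=\epsilon\,\mathsf g$ and $\mathsf G(3,2+\epsilon)=(1+3\epsilon)\mathsf h$, we find

$$
K=\frac{2(1+\epsilon)\,\mathsf g^2}{1-2\epsilon}+\frac{2\epsilon\,\mathsf g\,[\epsilon\,\mathsf g-(1+3\epsilon)\mathsf h]}{(1+\epsilon)(1-2\epsilon)} .
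$$

Since $\mathsf h/\mathsf g=3(1+2\epsilon)/[2(1+\epsilon)]+O(\epsilon^3)$, it follows that $2X_0=\mathsf g^2[2\epsilon^2+O(\epsilon^3)]$. As $\epsilon^2\mathsf g^2\to1$, we obtain $X_0=1$.

Thus $X_-=2\zeta(3)-\frac23$ and $X_+=2\zeta(3)+\frac13$, which proves Eq. (10).

## References

1. M. Aoki and S. Kanemura, arXiv:1001.0092.
2. E. Ma, Phys. Rev. D **73**, 077301 (2006).
3. A. Zee, Nucl. Phys. B **264**, 99 (1986); K. S. Babu, Phys. Lett. B **203**, 132 (1988).
4. M. Aoki, S. Kanemura and O. Seto, Phys. Rev. Lett. **102**, 051805 (2009).
5. D. Schmidt, T. Schwetz and H. Zhang, arXiv:1402.2251.
6. D. Atwood, S. Bar-Shalom and A. Soni, arXiv:hep-ph/0701005.
7. L.-K. Yan, Z.-L. Han, F.-L. Shao and F.-X. Yang, arXiv:2604.24383; see also arXiv:2105.02921.
8. Y. Hamada, R. Kitano, R. Matsudo, H. Takaura and M. Yoshida, arXiv:2201.06664.
9. P. S. B. Dev, J. Heeck and A. Thapa, arXiv:2309.06463.
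10. M. Nebot, J. F. Oliver, D. Palao and A. Santamaria, arXiv:0711.0483.
11. K. S. Babu and C. Macesanu, Phys. Rev. D **67**, 073010 (2003).
12. M. Aoki, K. Enomoto and S. Kanemura, arXiv:2212.14786.
13. K. Afanaciev et al. (MEG II Collaboration), arXiv:2504.15711.
14. I. Esteban et al., JHEP **12** (2024) 216, arXiv:2410.05380.
15. K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B **174**, 345 (1980).
16. K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B **192**, 159 (1981).
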